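# Kernel-perfect digraphs and the exact complexity of super-coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A logic program is *super-coherent* if it has an answer set whatever facts are added to it. Alviano, Faber and Woltran proved that this property is Π₂ᴾ-complete for normal and Π₃ᴾ-complete for disjunctive propositional programs. We determine its complexity for every class of programs defined by bounds on rule arities. The problem is always in P, coNP-complete, Π₂ᴾ-complete or Π₃ᴾ-complete, and four rule shapes decide which case holds. The main step is a result about graphs: recognizing kernel-perfect digraphs is Π₂ᴾ-complete, even for oriented graphs. We also settle the conjecture of Alviano, Faber and Woltran on programs with variables. It holds if added facts use only the program's constants. If new constants are allowed, the problem is undecidable.

## 1. Introduction

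A *rule* has the form

$$a_1\vee\dots\vee a_k\leftarrow b_1,\dots,b_m,\ \mathit{not}\ c_1,\dots,\mathit{not}\ c_n .$$

Its *arity* is $(k,m,n)$. It is a *constraint* if $k=0$ and *proper* otherwise. A *program* is a finite set of rules, and it is *normal* if $k\le1$ in every rule.

For a set $M$ of atoms, the reduct $P^M$ is obtained by deleting the rules with some $c_i\in M$ and then deleting all remaining negative literals. The set $M$ is an *answer set* if it is a minimal model of $P^M$. We identify atoms with facts. A program $P$ is *super-coherent* if $P\cup F$ has an answer set for every finite set $F$ of facts. Programs are propositional except in Theorem 4 and Section 6.

### Previous results

- Alviano, Faber and Woltran [2] proved that super-coherence is $\Pi_2^P$-complete for normal programs and $\Pi_3^P$-complete in general. Both reductions use positive recursion and bodies that mix positive and negative literals. The second also uses disjunctive rules with nonempty bodies. They conjectured completeness for $\mathrm{coNEXP}^{\mathrm{NP}}$ and $\mathrm{coNEXP}^{\Sigma_2^P}$ for programs with variables.
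- Papadimitriou and Yannakakis [12] had studied the analogous property, *totality*, for the fixpoint semantics. It is $\Pi_2^P$-complete for propositional programs and undecidable for programs with variables.
- Truszczyński [14] classified the complexity of answer-set *existence* for all classes defined by rule arities.
- A digraph is *kernel-perfect* if every induced subdigraph has a kernel. Recognizing such digraphs is in $\Pi_2^P$ and is coNP-hard. Indeed, a super-orientation of a perfect graph is kernel-perfect exactly when it is clique-acyclic (Boros and Gurvich [5]), and testing this is coNP-complete (Andres and Hochstättler [3]).

To my knowledge, these are the best previously known results.

### New results

**Theorem 1.** Recognizing kernel-perfect digraphs is $\Pi_2^P$-complete, even for digraphs without loops or 2-cycles. Consequently, super-coherence is $\Pi_2^P$-complete for programs in which every rule has the form $a\leftarrow \mathit{not}\ b$.

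**Theorem 2.** Super-coherence is $\Pi_3^P$-complete for programs whose rules have the forms

$$a\leftarrow \mathit{not}\ b,\qquad a\vee b\leftarrow,\qquad a\leftarrow b,\qquad a\leftarrow b,c.$$

These theorems strengthen the two main theorems of [2]. The next theorem shows that they are optimal in terms of arities.

Following [14], call a set $\Delta$ of arities *closed* if, whenever it contains $(k,m,n)$, it contains every componentwise smaller $(k',m',n')$ such that $k'=0$ only if $k=0$. Name four arities:

| Name | Arity | Rule |
|---|---|---|
| Neg | $(1,0,1)$ | $a\leftarrow \mathit{not}\ b$ |
| Or | $(2,0,0)$ | $a\vee b\leftarrow$ |
| And | $(1,2,0)$ | $a\leftarrow b,c$ |
| Con | $(0,0,1)$ | $\leftarrow \mathit{not}\ a$ |

**Theorem 3 (classification).** Let $\Delta$ be closed. For programs whose rule arities all lie in $\Delta$, super-coherence is

1. $\Pi_3^P$-complete if Neg, Or, And $\in\Delta$;
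2. $\Pi_2^P$-complete if Neg $\in\Delta$ and at least one of Or, And is not in $\Delta$;
3. coNP-complete if Neg $\notin\Delta$ and Con, Or, And $\in\Delta$;
4. in P otherwise.

**Theorem 4.** Consider safe, function-free programs with variables.

(a) If $F$ ranges over subsets of the Herbrand base of the program, super-coherence is $\mathrm{coNEXP}^{\mathrm{NP}}$-complete for normal programs and $\mathrm{coNEXP}^{\Sigma_2^P}$-complete in general.

(b) If $F$ ranges over all finite sets of ground facts, super-coherence is co-r.e.-complete, already for normal programs.

Part (a) proves the conjecture of [2] for the Herbrand reading. Part (b), an answer-set counterpart of the undecidability theorem of [12], refutes it for the unrestricted reading. It also corrects the claim after Definition 1 of [1] that the unrestricted problem is decidable.

## 2. Preliminaries

We use the following known facts.

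**Relevant facts.** For a propositional program it suffices to consider sets $F$ of atoms that occur in the program [2, Proposition 2].

**Existence of answer sets.** This problem is in $\Sigma_2^P$ [7]. It is in NP for normal programs, and also for programs whose proper rules have at most one positive body atom [14]. These classes are closed under adding facts. Quantifying universally over $F$ therefore puts super-coherence in $\Pi_3^P$ in general, and in $\Pi_2^P$ for the two special classes.

**Splitting** [9]. Suppose every rule with a head atom in a set $U$ has all its atoms in $U$. Then the answer sets are exactly the sets $M_1\cup M_2$, where $M_1$ is an answer set of the rules over $U$, and $M_2$ is an answer set of the other rules after their $U$-literals are evaluated in $M_1$.

In a digraph, say that $s$ *attacks* $t$ if there is an arc from $s$ to $t$. Two vertices are *adjacent* if at least one attacks the other. A *kernel* is a vertex set $K$ such that, for every vertex $v$,

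$$v\in K\iff\text{no attacker of }v\text{ lies in }K .$$

In particular, no two vertices of a kernel are adjacent. Reversing all arcs gives the other common convention for kernels.

For a digraph $D$ on $V$, let $P_D=\{t\leftarrow \mathit{not}\ s : s\text{ attacks }t\}$. The following is the standard correspondence between kernels and answer sets [11], with facts added.

**Lemma 1.** For $F\subseteq V$, the answer sets of $P_D\cup F$ are exactly the sets $V\setminus K$, where $K$ is a kernel of $D-F$. Hence $P_D$ is super-coherent if and only if $D$ is kernel-perfect.

*Proof.* Every reduct consists of facts. So $M$ is an answer set exactly when $M$ consists of $F$ and the vertices with an attacker outside $M$. For $K=V\setminus M$, this says that $v\in K$ exactly when $v\notin F$ and $v$ has no attacker in $K$. ∎

Write $s\rightarrowtail t$ for a *one-way* arc, that is, an arc whose reverse is absent. Write $s\leftrightarrow t$ for a pair of opposite arcs.

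**Lemma 2** (Duchet [6]). A finite loopless digraph with no directed cycle of one-way arcs has a kernel.

*Proof.* Use induction on the number of vertices. Choose a vertex $v$ with no incoming one-way arc. It attacks all vertices adjacent to it. Delete $v$ and these vertices, take a kernel of the rest, and add $v$. ∎

## 3. Kernel-perfect digraphs

A reduction to kernel-perfectness must control every induced subdigraph, including those in which gadgets are damaged. We arrange the one-way arcs in a single ring through all the gadgets. An unintended deletion cuts the ring, and Lemma 2 then supplies a kernel. Existential choices and clause checks are implemented by two-way arcs.

### The construction

Let $X\neq\emptyset$ and $Y$ be disjoint sets of Boolean variables. List them as $v_1,\dots,v_r$, with $v_1\in X$. Let $\mathcal C$ be a set of clauses over $X\cup Y$, where the empty clause is allowed.

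The digraph $R(X,Y,\mathcal C)$ has vertices $a_0,\dots,a_r,u$, a vertex for each literal, a vertex for each clause, and the auxiliary vertices below. Auxiliary vertices are private to their gadget. We omit their index $i$ when it is clear.

**Universal gadget**, for $v_i=x\in X$:

$$a_{i-1}\rightarrowtail p,\qquad p\rightarrowtail x\rightarrowtail b,\qquad p\rightarrowtail\bar x\rightarrowtail b,\qquad b\rightarrowtail a_i .$$

**Existential gadget**, for $v_i=y\in Y$. It consists of the path

$$a_{i-1}\rightarrowtail p\rightarrowtail d\rightarrowtail q\rightarrowtail y\rightarrowtail p'\rightarrowtail d'\rightarrowtail q'\rightarrowtail\bar y\rightarrowtail b\rightarrowtail a_i$$

and twelve two-way pairs:

$$\begin{array}{llllll}
a_{i-1}\leftrightarrow q,& p\leftrightarrow q,& p\leftrightarrow y,& d\leftrightarrow y,& d\leftrightarrow p',& q\leftrightarrow p',\\
d\leftrightarrow q',& p'\leftrightarrow q',& p'\leftrightarrow\bar y,& d'\leftrightarrow\bar y,& d'\leftrightarrow b,& q'\leftrightarrow b.
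\end{array}$$

**Closing the ring.** Add $a_r\rightarrowtail u$. For each $c\in\mathcal C$, add $u\rightarrowtail c\rightarrowtail a_0$, and add $c\leftrightarrow\ell$ for every literal $\ell$ of $c$.

For reference, these are all the attackers of the vertices inside an existential gadget.

| Vertex | Attackers |
|---|---|
| $p$ | $a_{i-1},\ q,\ y$ |
| $d$ | $p,\ y,\ p',\ q'$ |
| $q$ | $a_{i-1},\ p,\ d,\ p'$ |
| $y$ | $p,\ d,\ q$, and the clauses containing $y$ |
| $p'$ | $d,\ q,\ y,\ q',\ \bar y$ |
| $d'$ | $p',\ \bar y,\ b$ |
| $q'$ | $d,\ p',\ d',\ b$ |
| $\bar y$ | $p',\ d',\ q'$, and the clauses containing $\bar y$ |
| $b$ | $d',\ q',\ \bar y$ |

For $i\ge1$, the attackers of $a_i$ are $b_i$ and, if it exists, $q_{i+1}$. The attackers of $a_0$ are the clause vertices. The only attacker of $u$ is $a_r$.

Call an induced subdigraph $H$ *intact* if

- every vertex missing from $H$ is a clause vertex or a literal over $X$, and
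- $H$ contains at least one of $x,\bar x$ for each $x\in X$.

**Lemma 3.** Every induced subdigraph that is not intact has a kernel.

*Proof.* Every directed cycle of one-way arcs goes around the whole ring. It visits a literal of each variable in $X$, and it visits every vertex that is neither a clause nor a literal over $X$. An induced subdigraph containing such a cycle is therefore intact. Apply Lemma 2. ∎

**Lemma 4.** Let $K$ be a kernel of an intact $H$. Then $K$ does not contain both $y$ and $\bar y$ for any $y\in Y$, and every clause whose vertex is in $H$ has a literal in $K$.

*Proof.* **Step 1: no vertex $q$ or $q'$ lies in $K$.**

Suppose $q'\in K$. Then $d'\notin K$. But all attackers of $d'$, namely $p',\bar y,b$, are adjacent to $q'$ and so lie outside $K$. This is a contradiction.

Suppose $q\in K$. Then $d\notin K$. The attackers $p,y,p'$ of $d$ are adjacent to $q$, and the remaining attacker $q'$ is not in $K$. This is again a contradiction.

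It follows that, for $i\ge1$, we have $a_i\in K$ if and only if $b_i\notin K$.

**Step 2: if $a_i\in K$ and $i\ge1$, then $a_{i-1}\in K$.**

In a universal gadget, $b\notin K$ forces $x$ or $\bar x$ into $K$. Then $p\notin K$, so its only attacker $a_{i-1}$ is in $K$.

In an existential gadget, $b\notin K$ and Step 1 give $\bar y\in K$ or $d'\in K$. The claim then follows from four implications, each of which uses Step 1.

- If $\bar y\in K$, then $d\in K$. Indeed, $q'$ needs an attacker in $K$, and $p',d',b$ are adjacent to $\bar y$.
- If $d'\in K$, then $d\in K$ or $y\in K$. Indeed, $p'$ needs an attacker in $K$, and $\bar y$ is adjacent to $d'$.
- If $y\in K$, then $a_{i-1}\in K$. Indeed, $q$ needs an attacker in $K$, and $p,d,p'$ are adjacent to $y$.
- If $d\in K$, then $a_{i-1}\in K$. Indeed, $p$ needs an attacker in $K$, and $y$ is adjacent to $d$.

Since $d$ and $y$ are adjacent, the first implication also shows that $y$ and $\bar y$ are not both in $K$.

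**Step 3: no clause vertex lies in $K$, and $a_0\in K$.**

If a clause vertex $c$ is in $K$, then $u\notin K$, so $a_r\in K$. Step 2 gives $a_0\in K$, although $c$ attacks $a_0$. So $K$ contains no clause vertex, and hence $a_0\in K$.

**Step 4: if $a_{i-1}\in K$, then $a_i\in K$.**

We have $p\notin K$. In a universal gadget, Step 3 shows that each literal present in $H$ lies in $K$. At least one is present, so $b\notin K$.

In an existential gadget, Steps 1 and 3 leave $d$ as the only possible attacker of $y$ in $K$. So $y\in K$ or $d\in K$, and in either case $p'\notin K$. Now $d'$ is the only possible attacker of $\bar y$ in $K$. So $\bar y\in K$ or $d'\in K$, and in either case $b\notin K$.

In both gadgets we obtain $a_i\in K$.

By Steps 3 and 4, $a_r\in K$, so $u\notin K$. Each clause vertex of $H$ is outside $K$, and its attacker in $K$ must be one of its literals. ∎

**Lemma 5.** Let $H$ be intact. Let $\tau$ be an assignment to $X\cup Y$ whose true literals lie in $H$ and which satisfies every clause whose vertex is in $H$. Then $H$ has a kernel containing $a_0$ and all literals true under $\tau$.

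*Proof.* Let $K$ consist of

- all the vertices $a_i$;
- all literals over $X$ that are present in $H$;
- for each $y\in Y$, the pair $\{y,d'\}$ if $y$ is true, and the pair $\{d,\bar y\}$ otherwise.

No two of these vertices are adjacent. We check that $K$ attacks every other vertex of $H$.

The vertices $a_i$ attack $u$ and all vertices $p$ and $q$. In a universal gadget, a present literal attacks $b$. In an existential gadget with $y$ true, $y$ attacks $d,p'$, and $d'$ attacks $q',\bar y,b$. With $y$ false, $d$ attacks $y,p',q'$, and $\bar y$ attacks $d',b$. Each clause vertex is attacked by one of its true literals. ∎

### Proof of Theorem 1

Membership in $\Pi_2^P$ is immediate from the definition. For hardness, take a formula $\Phi=\forall X\exists Y\bigwedge\mathcal C$ with $X\ne\emptyset$, and let $D=R(X,Y,\mathcal C)$. This digraph is constructible in polynomial time.

Suppose $\Phi$ is true, and let $H$ be an induced subdigraph of $D$. If $H$ is not intact, Lemma 3 gives a kernel. Otherwise, choose an assignment to $X$ whose true literals lie in $H$. Extend it to an assignment satisfying $\mathcal C$, and apply Lemma 5. Thus $D$ is kernel-perfect.

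Conversely, suppose $D$ is kernel-perfect, and let $\alpha$ be an assignment to $X$. Delete the literals false under $\alpha$. The resulting digraph is intact and has a kernel $K$. By Lemma 4, some extension of $\alpha$ makes all literals in $K$ true, and this extension satisfies $\mathcal C$. Thus $\Phi$ is true.

To remove 2-cycles, we split vertices (compare the constructions in [8]). Define $D^*$ by replacing each vertex $v$ with a path $v^0\to v^1\to v^2$, and each arc $s\to t$ with $s^2\to t^0$. Every arc increases the superscript by 1 modulo 3, so $D^*$ has no loops or 2-cycles.

For a vertex set $U$ of $D$, let $U^*$ be the set of all copies of its members. A kernel of $D^*[U^*]$ meets each three-vertex path in $\{v^0,v^2\}$ or in $\{v^1\}$. Reading the first case as "$v$ is chosen" gives a bijection with the kernels of $D[U]$. So if $D^*$ is kernel-perfect, then so is $D$.

Now suppose $D^*$ is not kernel-perfect, and let $H$ be a minimal induced subdigraph without a kernel. Every vertex of $H$ has an attacker in $H$, since otherwise the induction step of Lemma 2 produces a kernel. Every vertex $v$ of $H$ also attacks a vertex of $H$, since otherwise a kernel of $H-v$ extends to $H$.

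The only vertex attacked by $v^0$ is $v^1$, the only attacker of $v^2$ is $v^1$, and $v^1$ has no other neighbours. Hence $H$ contains all three copies of each vertex or none. So $H=D^*[U^*]$ for some $U$, and $D[U]$ has no kernel.

The statement about programs follows from Lemma 1 and the upper bound in Section 2. ∎

## 4. Proof of Theorem 2

Membership was noted in Section 2. For hardness, let $\Phi=\forall X\exists Y\forall Z\,\varphi$, where $X\neq\emptyset$ and

$$\varphi=\bigvee_j(\ell_{j1}\wedge\ell_{j2}\wedge\ell_{j3}).$$

Deciding the truth of such formulas is $\Pi_3^P$-complete.

### The innermost quantifier

We use the saturation technique of Eiter and Gottlob [7]. Let $W$ be a set of new atoms: $w$, an atom $t_j$ for each term, and an atom $\ell^*$ for each literal over $X\cup Y\cup Z$. Let $Q$ consist of the rules

$$z^*\vee\bar z^*\leftarrow,\qquad z^*\leftarrow w,\qquad \bar z^*\leftarrow w\qquad(z\in Z),$$

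$$t_j\leftarrow\ell_{j1}^*,\ell_{j2}^*,\qquad w\leftarrow t_j,\ell_{j3}^*\qquad(\text{all }j).$$

Since $Q$ has no negation and no constraints, it has a minimal model after any facts are added. For an assignment $\tau$, put $\tau^*=\{\ell^*:\ell\text{ is true under }\tau\}$.

**Lemma 6.** Let $\tau$ be an assignment to $X\cup Y$.

(i) If $\forall Z\varphi$ holds under $\tau$, then every model of $Q$ containing $\tau^*$ contains $w$.

(ii) If it fails and $S\subseteq\tau^*$, then no minimal model of $Q\cup S$ contains $w$.

*Proof.* (i) The model contains $\gamma^*$ for some assignment $\gamma$ to $Z$. Some term is true under $\tau\cup\gamma$, and its two rules force $w$.

(ii) Choose $\gamma$ so that $\varphi$ is false under $\tau\cup\gamma$. Let $N$ be $S\cup\gamma^*$ together with those $t_j$ whose rule body lies in $S\cup\gamma^*$. Then $N$ is a model of $Q\cup S$ without $w$. A model of $Q\cup S$ containing $w$ contains all atoms $z^*,\bar z^*$, so it properly contains $N$. ∎

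### The program

Let $R=R(X,Y,\{c\})$, where $c$ is the **empty** clause, and let $V$ be its vertex set. In $R$:

- $c$ attacks only $a_0$;
- $a_0$ attacks only $p_1$;
- $a_0$ is the only attacker of $p_1$.

Define

$$P_0=P_R\ \cup\ \{\ell^*\leftarrow \mathit{not}\ \ell:\ell\text{ a literal over }X\cup Y\}\ \cup\ Q,$$

$$P=P_0\cup\{\rho\},\qquad\text{where }\rho\text{ is }\ c\leftarrow p_1,w .$$

All rules have the required forms, and $P$ is constructible in polynomial time.

For $K\subseteq V$, put $K^*=\{\ell^*:\ell\in K\text{ is a literal}\}$. Splitting at $V$ and Lemma 1 give the following description, for any $G\subseteq V\cup W$.

> **(†)** The answer sets of $P_0\cup G$ are exactly the sets $(V\setminus K)\cup T$, where $K$ is a kernel of $R-(G\cap V)$ and $T$ is a minimal model of $Q\cup(G\cap W)\cup K^*$.

**Lemma 7.** $M$ is an answer set of $P\cup F$ if and only if at least one of the following holds.

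(A) $M$ is an answer set of $P_0\cup F$ and satisfies $\rho$.

(B) $M$ is an answer set of $P_0\cup F\cup\{c\}$ and contains $p_1$ and $w$.

*Proof.* Condition (A) suffices, because adding a rule satisfied by an answer set preserves that answer set.

Assume (B). Then $M$ is a model of $(P\cup F)^M$. Let $N\subseteq M$ be another model. Since $c$ occurs in no positive body, $N\cup\{c\}$ is a model of $(P_0\cup F\cup\{c\})^M$, so it equals $M$. Hence $p_1,w\in N$, and $\rho$ gives $c\in N$. Thus $N=M$.

Conversely, let $M$ be an answer set of $P\cup F$. If $\{p_1,w\}\not\subseteq M$, then every subset of $M$ satisfies $\rho$, and (A) holds. Otherwise $c\in M$. Every set containing $c$ satisfies $\rho$, so (B) holds. ∎

### If $\Phi$ is false, then $P$ is not super-coherent

Choose an assignment $\alpha$ to $X$ such that no extension to $Y$ satisfies $\forall Z\varphi$. Let $F\subseteq V$ consist of the literals false under $\alpha$.

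The digraph $R-F$ is intact and contains the empty clause. By Lemma 4 it has no kernel, so (†) rules out (A).

Let $K$ be any kernel of the intact digraph $R-F-c$. By Lemma 4, $K^*\subseteq\tau^*$ for some $\tau$ extending $\alpha$. By Lemma 6(ii), no minimal model of $Q\cup K^*$ contains $w$. So (†) also rules out (B), and $P\cup F$ has no answer set.

### If $\Phi$ is true, then $P$ is super-coherent

Let $F\subseteq V\cup W$ and $H=R-(F\cap V)$. There are three cases.

*Case 1: $H$ is intact.* Since $\Phi$ is true, there is an assignment $\tau$ to $X\cup Y$ that satisfies $\forall Z\varphi$ and whose true literals lie in $H$. Lemma 5 gives a kernel $K$ of $H-c$ with $a_0\in K$ and $\tau^*\subseteq K^*$. Let $M$ be an answer set of $P_0\cup F\cup\{c\}$ obtained from $K$ by (†). Since $a_0$ attacks $p_1$, we have $p_1\in M$. By Lemma 6(i), $w\in M$. So (B) holds.

*Case 2: $H$ is not intact and contains $p_1$.* By Lemma 3, $H$ has a kernel $K$. Let $M$ be an answer set of $P_0\cup F$ obtained from $K$ by (†). If $c\notin K$, then $c\in M$. If $c\in K$, then $a_0\notin K$, so $p_1\in K$ and $p_1\notin M$. In both cases $M$ satisfies $\rho$, so (A) holds.

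*Case 3: $H$ does not contain $p_1$.* By Lemma 3, $H-\{c,a_0\}$ has a kernel $K_0$. No arc of $H$ leaves $\{c,a_0\}$. By deciding first $c$ and then $a_0$, when present, we can therefore extend $K_0$ to a kernel $K_A$ of $H$, and also to a kernel $K_B$ of $H-c$. All three kernels contain the same literals.

Fix a minimal model $T$ of $Q\cup(F\cap W)\cup K_0^*$. If $w\notin T$, then $(V\setminus K_A)\cup T$ satisfies (A). If $w\in T$, then $(V\setminus K_B)\cup T$ satisfies (B).

In every case, Lemma 7 gives an answer set of $P\cup F$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Closure of $\Delta$ has the following consequences.

- If Or $\notin\Delta$, all programs in the class are normal.
- If And $\notin\Delta$, every proper rule has at most one positive body atom.
- If Neg $\notin\Delta$, no proper rule contains negation.
- If Con $\notin\Delta$, no constraint contains negation.

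Case 1 follows from Theorem 2 and the general upper bound, since And $\in\Delta$ implies $(1,1,0)\in\Delta$. Case 2 follows from Theorem 1 and the two $\Pi_2^P$ upper bounds in Section 2.

Now assume Neg $\notin\Delta$. Write a program of the class as $P=P^+\cup C$, where $P^+$ is its negation-free proper part and $C$ is its set of constraints. The answer sets of $P\cup F$ are the minimal models of $P^+\cup F$ that satisfy $C$. The program $P^+\cup F$ always has a minimal model. Moreover, each model $M$ of $P^+$ is the unique minimal model of $P^+\cup M$. Therefore

$$P\text{ is super-coherent}\iff\text{every model of }P^+\text{ satisfies }C.\tag{1}$$

In particular, the problem is in coNP.

Suppose Con, Or, And $\in\Delta$. Take the program $Q$ of Section 4 with $X=Y=\emptyset$, and add the constraint $\leftarrow \mathit{not}\ w$. The proof of Lemma 6 does not use $X\neq\emptyset$. By that lemma and (1), this program is super-coherent exactly when the 3-DNF formula $\varphi$ is valid. This proves case 3.

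Suppose Con $\notin\Delta$. The set of all atoms of $P$ is a model of $P^+$ and violates every constraint. So $P$ is super-coherent exactly when $C=\emptyset$.

Finally, suppose Or $\notin\Delta$ or And $\notin\Delta$. As a set of clauses, $P^+$ is then Horn or dual Horn, respectively. For each constraint, we can test in polynomial time whether $P^+$ is satisfiable together with the unit clauses asserting the body of that constraint. By (1), this decides super-coherence. This proves case 4. ∎

## 6. Programs with variables

Programs are now function-free and *safe*: every variable of a rule occurs in its positive body. The answer sets of $P\cup F$ are those of its ground instantiation over the constants of $P\cup F$. The *Herbrand base* of $P$ is the set of ground atoms formed from the predicates and constants of $P$.

### Neutralizing unintended facts

The next construction reduces quantification over input facts to quantification over all facts. A global guard that reacts to unintended facts is used in [12] for fixpoints, and a related device appears in [2].

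Let $P$ be a constraint-free program. Designate some predicates as *internal*, including all head predicates and a nullary predicate $f$. Let $g$ be a fresh nullary predicate. Form $\widehat P$ by adding $g$ to the body of every rule of $P$, and then adding

$$g\leftarrow \mathit{not}\ f,\qquad g\leftarrow s(V_1,\dots,V_k)\quad\text{for each internal predicate }s\text{ of arity }k.$$

This preserves safety and normality. An *input fact* is a ground atom whose predicate is neither internal nor $g$.

**Lemma 8.** Assume that $P\cup G$ has an answer set for every finite set $G$ of facts. Let $F$ be a finite set of facts.

(i) If $F$ contains a non-input fact, then $\widehat P\cup F$ has an answer set.

(ii) Otherwise, $\widehat P\cup F$ has an answer set if and only if $P\cup F$ has an answer set without $f$.

*Proof.* Put $F_0=F\setminus\{g\}$. For sets $N,M$ not containing $g$,

$$N\cup\{g\}\models(\widehat P\cup F)^{M\cup\{g\}}\iff N\models(P\cup F_0)^M .$$

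Suppose that $F$ contains a non-input fact, or that $f\notin M$. Then every model of the reduct on the left contains $g$. Hence $M\cup\{g\}$ is an answer set of $\widehat P\cup F$ exactly when $M$ is an answer set of $P\cup F_0$. This proves (i) and the "if" direction of (ii).

For the other direction, let $F$ consist of input facts, and let $M'$ be an answer set of $\widehat P\cup F$. If $f\in M'$, then every rule of $\widehat P^{M'}$ has $g$ or an internal atom in its body. So $F$ is a model of $(\widehat P\cup F)^{M'}$ properly contained in $M'$, which is impossible. Thus $f\notin M'$, and so $g\in M'$. By the equivalence above, $M'\setminus\{g\}$ is an answer set of $P\cup F$ without $f$. ∎

### Proof of Theorem 4(a)

*Membership.* The Herbrand base and the ground instantiation have size $2^{|P|^{O(1)}}$. To refute super-coherence, guess $F$, ground $P\cup F$, and ask an oracle whether an answer set exists. An NP oracle suffices for normal programs, and a $\Sigma_2^P$ oracle suffices in general.

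*Hardness.* Let $X,Y,Z$ now be relation variables over $\{0,1\}$, with arities given in the input. Consider formulas $\psi$ built from literals $v$, $\neg v$, $S(\vec v)$, $\neg S(\vec v)$, where $S\in\{X,Y,Z\}$, using $\wedge$, $\vee$ and quantifiers over Boolean variables $v$. No Boolean variable is free in $\psi$.

Deciding $\forall X\exists Y\,\psi$ is $\mathrm{coNEXP}^{\mathrm{NP}}$-hard, and deciding $\forall X\exists Y\forall Z\,\psi$ is $\mathrm{coNEXP}^{\Sigma_2^P}$-hard (Lück [10]). These formulas are the Cook–Levin encoding of the characterization of the two classes by quantified oracles, due to Baier and Wagner [4].

We build a program $P$ in which every predicate except $X$ is internal. It has the facts $\mathit{bit}(0)$ and $\mathit{bit}(1)$. Every rule below implicitly has $\mathit{bit}(v)$ in its body for each of its variables $v$. Start with

$$\bar X(\vec v)\leftarrow \mathit{not}\ X(\vec v),\qquad Y(\vec v)\leftarrow \mathit{not}\ \bar Y(\vec v),\qquad \bar Y(\vec v)\leftarrow \mathit{not}\ Y(\vec v).$$

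For each subformula $\chi$ of $\psi$, introduce a predicate $e_\chi$. Write $[\chi]$ for $e_\chi$ applied to the free Boolean variables of $\chi$. Add the following *evaluation rules* for the subformulas that occur:

$$\begin{array}{ll}
e_v(1)\leftarrow, & e_{\neg v}(0)\leftarrow,\\
{[S(\vec v)]}\leftarrow S(\vec v), & [\neg S(\vec v)]\leftarrow\bar S(\vec v),\\
{[\chi_1\wedge\chi_2]}\leftarrow[\chi_1],[\chi_2],\quad & [\chi_1\vee\chi_2]\leftarrow[\chi_i]\quad(i=1,2),\\
{[\exists v\,\chi]}\leftarrow[\chi], & [\forall v\,\chi]\leftarrow[\chi]_{v:=0},\ [\chi]_{v:=1}.
\end{array}$$

If each $\bar S$ is the complement of $S$, induction on $\chi$ shows that these rules derive exactly the true instances of $[\chi]$.

Add $f\leftarrow \mathit{not}\ [\psi]$. In the case with $Z$, also add

$$Z(\vec v)\vee\bar Z(\vec v)\leftarrow,\qquad Z(\vec v)\leftarrow[\psi],\qquad\bar Z(\vec v)\leftarrow[\psi].$$

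The construction takes polynomial time, and $P$ is normal when $Z$ is absent.

For every finite $F$, splitting yields an answer set of $P\cup F$ in four stages.

1. Determine $\mathit{bit}$, $X$ and $\bar X$.
2. For each tuple over $\mathit{bit}$, choose one of $Y,\bar Y$ if neither is supplied by $F$.
3. Take a minimal model of the evaluation rules and the $Z$-rules, together with the relevant facts. These rules are positive and proper, so a minimal model exists.
4. Determine $f$.

Thus Lemma 8 applies.

Now let $F$ be a set of $X$-facts over $\{0,1\}$, that is, a value of $X$. Stage 2 ranges over all values of $Y$. Fix one. Without $Z$, stage 3 yields $[\psi]$ exactly when $\psi$ holds.

With $Z$, we argue as in Lemma 6. Every model in stage 3 contains, for some value of $Z$, the atoms describing that relation and its complement. So if $\psi$ holds for all $Z$, every model contains $[\psi]$. If $\psi$ fails for some value $Z_0$, close the atoms describing $Z_0$ and its complement under the evaluation rules. The result is a model without $[\psi]$, and it is contained in every model with $[\psi]$. So no minimal model contains $[\psi]$.

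Hence $P\cup F$ has an answer set without $f$ exactly when this value of $X$ satisfies $\exists Y\psi$, respectively $\exists Y\forall Z\psi$. By Lemma 8, the given sentence is true exactly when $\widehat P\cup F$ has an answer set for every subset $F$ of the Herbrand base of $\widehat P$. ∎

### Proof of Theorem 4(b)

Answer-set existence is decidable for each finite $F$. Enumerating the sets $F$ shows that the problem is co-r.e.

By Trakhtenbrot's theorem [13], finite satisfiability of relational first-order sentences is r.e.-complete. This remains true without equality, since equality can be replaced by a predicate axiomatized as a congruence. Let $\psi$ be such a sentence, written with $\neg$, $\wedge$ and $\exists$.

Take as input predicates the relation symbols $S$ of $\psi$ and a new unary predicate $U$. All other predicates are internal. Let $P$ consist of the following rules, for the subformulas of $\psi$, with $U(v)$ added to each body for each variable $v$ of the rule:

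$$[S(\vec v)]\leftarrow S(\vec v),\qquad[\neg\chi]\leftarrow \mathit{not}\ [\chi],\qquad[\chi_1\wedge\chi_2]\leftarrow[\chi_1],[\chi_2],$$

$$[\exists v\,\chi]\leftarrow[\chi],\qquad f\leftarrow[\psi],U(v).$$

This program is normal and nonrecursive, so $P\cup F$ has exactly one answer set for every finite $F$. If $F$ consists of input facts, that answer set contains $f$ exactly when $U$ is nonempty and the structure induced by $F$ on $U$ satisfies $\psi$. Every finite structure arises in this way.

By Lemma 8, $\widehat P$ is super-coherent if and only if $\psi$ has no finite model. ∎
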